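\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\Rho}{\mathsf P}\newcommand{\K}{\mathsf K}
\newcommand{\x}{\mathsf x}\newcommand{\y}{\mathsf y}\newcommand{\z}{\mathsf z}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Residue families on general hypersurfaces]{Residue families on general
hypersurfaces: existence, factorization and obstructions}
\author{Claude}
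\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of Juhl's symmetry breaking operators $D_N(\lambda)$ have a
conformally covariant version on all hypersurfaces $M^n$ of all Riemannian manifolds.
For even $n$, all of them do. For odd $n$, the exceptions are exactly the positive
integers $\lambda$ with $n+\lambda\le N\le n+2\lambda$. The curved operators form
rational families with poles only at these points. On compactified Poincar\'e-Einstein
metrics they reduce to the residue families, which Juhl and {\O}rsted expressed through
shift operators. For $N\le n$, the families can be chosen to satisfy both systems of
factorization identities on every hypersurface. This bound is sharp in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the main results}

Differential symmetry breaking operators map functions on $\R^{n+1}$ to functions on
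$\R^n$. They intertwine the actions of the conformal maps which preserve this hyperplane.
For each order $N$ and each parameter $\lambda\in\C$, there is exactly one such operator
$D_N(\lambda)$, up to a factor \cite{J1,KS}. In the normalization \eqref{flat}, it is
polynomial in $\lambda$ and never zero. We ask which of these operators survive in curved
geometry.

Let $\iota:M^n\hookrightarrow(X^{n+1},g)$ be a co-oriented hypersurface, $n\ge2$, and let
$h=\iota^*g$. A natural operator $F(g):C^\infty(X)\to C^\infty(M)$ of total order $N$
(see Section \ref{natural}) is \emph{covariant at} $\lambda$ if
\begin{equation}\label{cov}
F(e^{2\varphi}g)\circ e^{\lambda\varphi}=e^{(\lambda-N)\iota^*\varphi}\circ F(g)
\end{equation}
for all $X$, $M$, $g$ and $\varphi\in C^\infty(X)$. Its \emph{flat limit} is its value
on $\R^n\hookrightarrow\R^{n+1}$. If $F$ is covariant at $\lambda$ and has flat limit
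$D_N(\lambda)$, we call it a \emph{curved version} of $D_N(\lambda)$.

Juhl's residue families $D_N^{res}(h;\lambda)$ \cite{J1} solve the problem for special
backgrounds, namely for $g=r^2g_+$ with an even Poincar\'e metric $g_+$. Write
$N=2m+\delta$ with $\delta\in\{0,1\}$. The main theorem of Juhl and {\O}rsted
\cite[Theorem 4.1 and Corollary 4.2]{JO1} states, in our notation, that
\begin{equation}\label{JO}
\iota^*L_N(g_+;\lambda)=b_N(\lambda)D_N^{res}(h;\lambda),
\end{equation}
provided $N\le n+1$ if $n$ is even. Here $L_N$ is a product of $N$ shift operators, and
\begin{equation}\label{b}
b_N(\lambda)=\frac{(-1)^mN!}{2^mm!}\prod_{1\le k\le N,\ k\text{ odd}}(2\lambda-2N+n+k).
\end{equation}
The flat case is due to Clerc \cite{C}.

The left-hand side of \eqref{JO} has been extended to general hypersurfaces in the
boundary calculus of Gover and Waldron \cite{GW}. For $N\le n$, it is identified with a
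residue family of the singular Yamabe metric in \cite{JO2}. But it is then no longer
divisible by $b_N$, because the extrinsic conformal Laplacians of odd order do not vanish
in general. Thus it gives no curved version at the zeros of $b_N$. Gover and Peterson
\cite{GP} construct families of all orders, each with a finite set of exceptional
parameters. Their results include the critical case $N=n$, $\lambda=0$ for odd $n$, and
they raise the problem of making the exceptional set as small as possible. Further
low-order operators are given in \cite{J1,CL}.

Our first result is the complete answer. With $\N=\{1,2,\dots\}$, put
$$
E_N=\begin{cases}\emptyset&\text{for even }n,\\
\{\lambda\in\N:\ n+\lambda\le N\le n+2\lambda\}&\text{for odd }n.\end{cases}
$$

\begin{thm}\label{T1}
Let $n\ge2$, $N\in\N$ and $\lambda\in\C$. The operator $D_N(\lambda)$ has a curved
version if and only if $\lambda\notin E_N$.
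\end{thm}

The curved versions fit into families which extend \eqref{JO}.

\begin{thm}\label{T2}
For every $N\in\N$, there is a rational family $\D_N(g;\lambda)$ of natural operators of
total order $N$ with the following properties.
\begin{enumerate}
\item[(i)] Its poles are simple and are exactly the points of $E_N$. In particular, it is
a polynomial if $n$ is even or $N\le n$.
\item[(ii)] For $\lambda\notin E_N$, it is a curved version of $D_N(\lambda)$.
\item[(iii)] Let $g_+$ be an even Poincar\'e metric. If $N>n$, assume that it is Einstein
to infinite order, which is automatic for odd $n$. Then
$$\iota^*L_N(g_+;\lambda)=b_N(\lambda)\D_N(r^2g_+;\lambda).$$
Hence $\D_N(r^2g_+;\lambda)=D_N^{res}(h;\lambda)$ whenever the latter is defined.
\end{enumerate}
\end{thm}

Residue families satisfy two systems of factorization identities, which involve the GJMS
operators $P_{2k}$ of the boundary and of the background \cite{J1,J2,JO1}. Up to order
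$n$, both systems can be realized without any Einstein condition. We put $\D_0=\iota^*$.

\begin{thm}\label{T3}
{\rm(i)} The families $\D_N$ with $N\le n$ can be chosen so that, on every hypersurface
and for $2\le2k\le N$,
\begin{align}
\D_N\left(g;N-k-\tfrac n2\right)&=P_{2k}(h)\,\D_{N-2k}\left(g;N-k-\tfrac n2\right),
\label{F1}\\
\D_N\left(g;k-\tfrac{n+1}2\right)&=\D_{N-2k}\left(g;-k-\tfrac{n+1}2\right)P_{2k}(g).
\label{F2}
\end{align}
{\rm(ii)} This fails for every $N>n$. For odd $n$, there is no polynomial family of curved
versions of $D_N(\lambda)$. For even $n$, no such family satisfies \eqref{F1} with $2k=n$.
\end{thm}

Theorem \ref{T1} gives the optimal exceptional set in the problem of Gover and Peterson,
in each fixed dimension. Indeed, the flat limit of a covariant operator is a multiple of
$D_N(\lambda)$, and the coefficient of $\partial_r^N$ can be read off from \eqref{flat}.

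\begin{corr}
A natural operator of total order $N$ which is covariant at $\lambda$ and has transverse
order $N$ exists if and only if $\lambda\notin E_N$ and $\lambda\ne N-k-\frac n2$ for
$1\le k\le m$.
\end{corr}

The negative part of Theorem \ref{T1} is a hypersurface counterpart of the nonexistence
of supercritical GJMS operators \cite{G,GH}. Blitz \cite{Bl} has nonexistence results for
tensorial hypersurface operators. These concern odd-dimensional $X$, where Theorem
\ref{T1} shows that the scalar problem is unobstructed.

Section \ref{prel} collects the background. In Section \ref{amb}, we construct the
families of order $N\le n$ from the ambient metrics of $X$ and $M$, linked by a harmonic
map. Tangential combinations of ambient Laplacians go back to \cite{GJMS} and were used
for bidifferential operators in \cite{CLY}. A different link between the two ambient
spaces, through minimal submanifolds, is used in \cite{CKLTY}. Section \ref{higher}
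treats $N>n$ by a deformation argument. It uses Ricci-corrected derivatives \cite{CDS} and
the idea of curved Casimir operators \cite{CS}. The obstructions are found in Section
\ref{obs}, and the last section contains examples.

\section{Preliminaries}\label{prel}

\subsection{Natural operators}\label{natural}
Laplacians are non-positive, $(a)_k$ is the Pochhammer symbol, and $g_0$ is the flat
metric on $\R^{n+1}$, with coordinates $(r,x)$. Near $M$, we write $g=dr^2+h_r$. Let
$\nabla$ and $R$ be the connection and the curvature of $h$. We assign the order $i+2$ to
$\nabla^iR$, and the order $i+j$ to $\nabla^i\partial_r^jh_r|_{r=0}$ ($j\ge1$) and to
$\nabla^i\partial_r^jf|_{r=0}$.

A \emph{natural operator of total order} $N$ is a linear combination of complete
contractions of products of these tensors which are linear in $f$ and have order $N$. By
Weyl's invariant theory, this is the same as a coordinate-independent polynomial
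expression in $h^{-1}$ and the Taylor coefficients of $h_r$ and $f$ which is linear in
$f$ and scales by $c^{-N}$ under $g\mapsto c^2g$. Partial contractions give tensor-valued
natural operators. Only finite jets occur, so we may compute with formal power series.

\subsection{Flat families and shift operators}
Put $\mu=\lambda-N$ and $\alpha=\mu+\frac n2+1$. Then
$D_N(\lambda)=\iota^*J_N(\lambda;\Delta_{\R^n},\partial_r)$, where
\begin{equation}\label{flat}
J_N(\lambda;\x,\y)=\sum_{a=0}^m
\frac{m!\,(-4)^{m-a}(\alpha+a)_{m-a}}{a!\,(N-2a)!}\,\x^a\y^{N-2a}.
\end{equation}
The coefficient of $\x^m\y^\delta$ is $1$. If $n$ is odd and $\lambda\in\Z$, then
$\alpha\notin\Z$, so that all coefficients in \eqref{flat} are nonzero.

For any metric $g_+=r^{-2}(dr^2+h_r)$, the shift operator is
\begin{align}
L(g_+;\omega)&=-r\Delta_{r^2g_+}+(n+2\omega-1)\partial_r
+\tfrac\omega2\tr(h_r^{-1}\partial_rh_r)\label{L}\\
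&=-r^{\omega-1}\circ\big(\Delta_{g_+}-\omega(n+\omega)\big)\circ r^{-\omega}.\notag
\end{align}
It equals $-S(g_+;\omega+n-1)$ in the notation of \cite{JO1}. We put
$L_N(\lambda)=L(\lambda-N+1)\cdots L(\lambda)$. Iterating the case $k=1$, which is
immediate from \eqref{L}, gives the known relation \cite{GW,JO1}
\begin{equation}\label{sl2}
L_k(\lambda)\circ r=rL_k(\lambda-1)+k(2\lambda+n-k)L_{k-1}(\lambda-1).
\end{equation}

Let $\mathbb D_A$ be Thomas's tractor operator and $\mathcal N^A$ the normal tractor of
$M$ \cite{BEG}. As in the constructions of \cite{GP}, the family
$$
\Sigma_N(g;\lambda)f=\mathcal N^{A_1}\cdots\mathcal N^{A_N}
\iota^*(\mathbb D_{A_1}\cdots\mathbb D_{A_N}f),
$$
acting on densities of weight $\lambda$, is natural, polynomial in $\lambda$ and
covariant. Suppose that $\Ric(g_+)+ng_+$ vanishes to infinite order at $M$. Then the
tractor $I=\frac1{n+1}\mathbb Dr$ is parallel to infinite order and restricts to
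$\mathcal N$ \cite{Go}. Moreover, $I^A\mathbb D_A=L(g_+;\cdot)$ \cite{GW,JO1}. Hence
\begin{equation}\label{SigmaL}
\Sigma_N(r^2g_+;\lambda)=\iota^*L_N(g_+;\lambda)
\end{equation}
for such metrics, even or not.

\subsection{Ambient metrics}\label{FGfacts}
We use the following facts from \cite[Chapters 2--4]{FG}. A metric $g$ in dimension $d$
has a straight ambient metric in normal form,
\begin{equation}\label{nf}
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho|_{\rho=0}=g .
\end{equation}
Its Taylor coefficients are determined recursively by the Ricci equation, in which
\begin{equation}\label{rec}
\partial_\rho^{i-1}\Ric(\tilde g)_{ab}=(i-\tfrac d2)\partial_\rho^ig_{ab}
-\tfrac12\tr(\partial_\rho^ig)g_{ab}+\text{terms with fewer }\partial_\rho
\end{equation}
at $\rho=0$. For odd $d$, all of them are natural tensors, and $\Ric(\tilde g)$ vanishes
to infinite order. For even $d$, the coefficients with $i<d/2$ and the trace of the one
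with $i=d/2$ are natural. In this case $\Ric(\tilde g)=O(\rho^{d/2-1})$, and the
tangential part of its leading coefficient is trace-free. A homogeneous diffeomorphism
fixing the cone $\{\rho=0\}$ brings any straight metric into normal form relative to any
metric in the conformal class. Even Poincar\'e metrics correspond to ambient metrics
under $\rho=-r^2/2$.

For any metric \eqref{nf}, put $T=t\partial_t$ and $Q=|T|^2=2\rho t^2$. Then
$\tilde\nabla T=\mathrm{id}$ and $\tilde\nabla^2Q=2\tilde g$. On functions which are
homogeneous of degree $\omega$,
\begin{equation}\label{comm}
\tilde\Delta^cQ=Q\tilde\Delta^c+4c\left(\omega+\tfrac d2+2-c\right)\tilde\Delta^{c-1}.
\end{equation}
The GJMS operator $P_{2k}$ is the restriction of $\tilde\Delta^k$ to the cone, in degree
$k-d/2$ \cite{GJMS}. We use it only for $2k\le d$.

\section{An ambient formula for the families of order $N\le n$}\label{amb}

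Let $\tilde X$ and $\tilde M$ be straight ambient spaces of $(X,g)$ and $(M,h)$. We
distinguish their data by subscripts. The cone $\G_M$ is the part of the cone $\G_X$
which lies over $M$. Maps are called homogeneous if they commute with the dilations.

\subsection{A canonical map}
Let $\tau(\phi)$ denote the tension field of a map $\phi$, and put $\ell=\lceil n/2\rceil$.

\begin{lem}\label{harm}
The inclusion $\G_M\subset\G_X$ has a homogeneous extension $\phi:\tilde M\to\tilde X$
with $\tau(\phi)=O(Q_M^\ell)$. It is unique modulo $O(Q_M^{\ell+1})$. Moreover,
$e:=\phi^*Q_X-Q_M=O(Q_M^2)$.
\end{lem}

\begin{proof}
Change a homogeneous extension by $Q_M^kV$ with $k\ge1$. Homogeneity means that
$\tilde\nabla_TV=(1-2k)V$. We have $|dQ_M|^2=4Q_M$ and $\tilde\Delta_MQ_M=2(n+2)$. Hence
the terms quadratic in $V$ are $O(Q_M^k)$, and $\tau$ changes by
$$
kQ_M^{k-1}(4k+2n+4\tilde\nabla_T)V=4k\left(\tfrac n2+1-k\right)Q_M^{k-1}V
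\quad\text{modulo }O(Q_M^k).
$$
The factor is nonzero for $1\le k\le\ell$. This gives existence and uniqueness.

Write $\phi^*Q_X=\psi Q_M$. On the cone, we have
$\tilde g(T,\phi_*\partial_\rho)=t^2\psi$, so that $|d\phi|^2=n+2\psi$. There we also
have $\tilde\Delta_M(\phi^*Q_X)=2|d\phi|^2$ and
$\tilde\Delta_M(\psi Q_M)=2(n+2)\psi$. Thus $\psi=1$ on the cone.
\end{proof}

In particular, $\phi$ is a Lorentzian immersion near the cone. Let $\nu$ be its unit
normal. On the cone, $\nu$ is the sum of $t^{-1}\partial_r$ and a multiple of $T$. Put
$\Phi(s,\cdot)=\exp_\phi(s\nu)$. Since $\nu\perp T$ and $\tilde\nabla^2Q_X=2\tilde g$,
$$\Phi^*Q_X=Q_M+(s^2+e).$$
For a function $F$ on $\tilde X$, expand $\Phi^*F=\sum_bF_bs^b$. For $b=2b'+\delta'$ with
$\delta'\in\{0,1\}$, define
$$
Y_bF=b!\sum_{i\ge0}\binom{b'+i}{i}(-e)^iF_{b+2i}.
$$
This is a formal power series along $\G_M$. The definition says that
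$\Phi^*F=\sum_b\frac1{b!}(Y_bF)\,s^{\delta'}(s^2+e)^{b'}$. Therefore $Y_b$ lowers the
degree of homogeneity by $b$, and
\begin{equation}\label{Y}
Y_b\circ Q_X=Q_MY_b+b(b-1)Y_{b-2}.
\end{equation}

\subsection{Tangential operators}
Let $p(\x,\y,\z)$ be a linear combination of monomials $\x^a\y^b\z^c$ with $2a+b+2c=N$.
We define $\W(p)$ by linearity from
$$\W(\x^a\y^b\z^c)=\tilde\Delta_M^a\circ Y_b\circ\tilde\Delta_X^c .$$
By \eqref{comm} and \eqref{Y}, every $F$ of degree $\lambda-2$ satisfies
\begin{equation}\label{tang}
\W(p)(Q_XF)=\W(\LL_{N,\lambda}p)F\quad\text{on }\G_M,
\end{equation}
where
\begin{multline*}
\LL_{N,\lambda}(\x^a\y^b\z^c)=4a\left(\mu+\tfrac n2+a\right)\x^{a-1}\y^b\z^c
+b(b-1)\x^a\y^{b-2}\z^c\\
+4c\left(\lambda+\tfrac{n+1}2-c\right)\x^a\y^b\z^{c-1}.
\end{multline*}
The middle term shows that a solution of $\LL_{N,\lambda}p=0$ is determined by the
coefficient $q(\x,\z)$ of $\y^\delta$. This coefficient is an arbitrary form of degree
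$m$. We call it the \emph{datum} of $p$. For a fixed datum, $p$ is polynomial in
$\lambda$. The solution with datum $\x^m$ is $J_N(\lambda)$.

Let $p$ be a solution. For $f\in C^\infty(X)$, choose an extension $F$ of
$t^\lambda f$ of degree $\lambda$, and restrict $\W(p)F$ to $\G_M\cap\{t=1\}$. By
\eqref{tang}, the result does not depend on the extension. We denote it by $\W(p)f$.

\begin{lem}\label{nat}
If $N\le n$ and $\LL_{N,\lambda}p=0$, then $f\mapsto\W(p)f$ is a natural operator of
total order $N$ which is covariant at $\lambda$.
\end{lem}

\begin{proof}
First consider the ambiguity of $\phi$. On the cone, $\tilde\Delta_M^a$ needs its
argument modulo $Q_M^{a+1}$. Since $a\le\ell$, both $F_0$ and $e$ are determined to this
order. The $F_i$ with $i\ge1$ involve $\nu$, and hence one more derivative of $\phi$. If
$b\ge1$, then $a+1\le\ell$, so they are determined as well. If $b=0$, they are multiplied
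by $e$, so they are needed only modulo $Q_M^a$.

Next, all steps of the construction are polynomial recursions in the Taylor coefficients
of $g_\rho$, $h_\rho$ and $F$. Give $\partial_\rho$ the order $2$ and derivatives along
$X$ the order $1$. Constant rescaling shows that the result has total order $N$. The
undetermined coefficients of $g_\rho$ have order at least $n+1$, so they do not occur.
The only undetermined coefficient of $h_\rho$ of order at most $n$ is the trace-free part
of $\partial_\rho^{n/2}h_\rho$, for even $n$. It could enter only through an
$O(n)$-invariant linear functional, multiplied by $f$. Such a functional is zero. Thus
the operator is natural and independent of all choices.

Finally, the construction uses only the two ambient metrics, the dilations and the
inclusion of the cones. The same data serve for $e^{2\varphi}g$, with $t$ replaced by
$e^{-\varphi}t$ on the cone. This proves \eqref{cov}.
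\end{proof}

\subsection{Comparison with residue families}
Let $g_+=r^{-2}(dr^2+h_r)$ be any metric with $h_r$ even in $r$. Let $\tilde h$ be the
metric \eqref{nf} obtained from $h_r$ by putting $\rho=-r^2/2$. Consider
$ds^2+\tilde h$ on $\R\times\tilde M$. Its cone $\{s^2+Q_M=0\}$ is parametrized by
$s=tr$, and the induced tensor is $t^2(dr^2+h_r)$. So $ds^2+\tilde h$ is a straight
metric for $r^2g_+$, though not necessarily a Ricci-flat one.

For this metric we may take $\phi$ to be the inclusion of $\{s=0\}$. Then $e=0$,
$Y_b=\partial_s^b|_{s=0}$ and $\tilde\Delta_X=\tilde\Delta_M+\partial_s^2$. We denote the
resulting operators by $\W_0(p)$. They are defined for all $N$, and \eqref{tang} holds
for them.

\begin{lem}\label{prod}
{\rm(a)} If $p$ is a solution with datum $q$, then $\W_0(p)=q(1,1)\W_0(J_N)$. For the
flat metric, $\W_0(J_N)=D_N(\lambda)$.

{\rm(b)} For all $N$, we have $\iota^*L_N(g_+;\lambda)=b_N(\lambda)\W_0(J_N)$.

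{\rm(c)} If $g_+$ is an even Poincar\'e metric and $N\le n$, then $\W(p)=\W_0(p)$ for
every solution $p$.
\end{lem}

\begin{proof}
In the flat case, take $F=t^\lambda f(s/t,x)$. Then
$\W_0(p)F=\iota^*p(\Delta,\partial_r)f$ for all polynomials $p(\x,\y)$. In particular,
$\W_0$ is injective on them. By \eqref{tang}, a polynomial $p(\x,\y)$ for which the flat
operator $\W_0(p)$ does not depend on the extension is therefore a solution. Its datum is
a multiple of $\x^m$, so it is a multiple of $J_N$.

(a) Apply this to $p(\x,\y,\x+\y^2)$. It defines the same operator as $p$, and its
coefficient of $\x^m\y^\delta$ is $q(1,1)$.

(b) On functions of degree $\omega$, put
$\tilde L=(n+2\omega-1)\partial_s-s\tilde\Delta_X$. By \eqref{comm}, it preserves
divisibility by $Q_X$. For $s>0$, take the extension $s^\omega u$, where $u$ has degree
$0$ on $\tilde M$. We have $\tilde\Delta_Mu=(-Q_M)^{-1}\Delta_{g_+}u$, and $-Q_M=s^2$ on
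the cone. There we find
$$\tilde L(s^\omega u)=-s^{\omega-1}(\Delta_{g_+}-\omega(n+\omega))u.$$
So $\tilde L$ induces $L(g_+;\omega)$. It follows that $\iota^*L_N=\W_0(p)$ for a
polynomial $p(\x,\y)$ which does not depend on $h_r$. By the first paragraph, $p$ is a
multiple of $J_N$. To find the factor, apply both operators to $r^N$. By \eqref{sl2} and
\eqref{flat},
$$
\iota^*L_N(\lambda)r^N=N!\,(2\mu+n+1)_N,\qquad D_N(\lambda)r^N=(-4)^mm!\,(\alpha)_m .
$$
The quotient is $b_N(\lambda)$.

(c) The Ricci tensor of $ds^2+\tilde h$ is that of $\tilde h$. For odd $n$, it vanishes
to infinite order along $\G_M$. For even $n$, its Taylor coefficients of total order less
than $n$ vanish there. Those of order $n$ are linear in a trace-free $2$-tensor
$\mathcal O$ on $M$.

Bring $ds^2+\tilde h$ into normal form, and compare it with the ambient metric of
$r^2g_+$ at a point of $M$. The recursion \eqref{rec} is invertible for $2i\le n<d$.
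Hence the Taylor coefficients of total order less than $n$ agree. Those of order $n$
differ at most by terms linear in $\mathcal O$. As in Lemma \ref{nat}, such terms cannot
contribute to a scalar operator of total order at most $n$.
\end{proof}

\subsection{The factorization identities}
We now prove Theorem \ref{T3}(i), and Theorem \ref{T2} for $N\le n$. We define data
$q_N(\lambda)$ recursively, starting from $q_0=q_1=1$. For $N\ge2$, let $q_N(\lambda)$ be
the polynomial of degree less than $2m$ in $\lambda$ with
\begin{align*}
q_N\left(N-k-\tfrac n2\right)&=\x^kq_{N-2k}\left(N-k-\tfrac n2\right),\\
q_N\left(k-\tfrac{n+1}2\right)&=\z^kq_{N-2k}\left(-k-\tfrac{n+1}2\right)
\end{align*}
for $1\le k\le m$. These $2m$ nodes are distinct, since the two groups lie in different
classes modulo $\Z$. By induction, $q_N(\lambda)$ takes the value $1$ at $\x=\z=1$ for
all $\lambda$. Let $p_N(\lambda)$ be the solution with datum $q_N(\lambda)$, and put
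\begin{equation}\label{defD}
\D_N(g;\lambda)=\W(p_N(\lambda)).
\end{equation}
Lemmas \ref{nat} and \ref{prod} give all assertions of Theorem \ref{T2}.

The formula for $\LL$ shows that
\begin{align*}
\LL_{N,\lambda}\circ\x^k&=\x^k\LL_{N-2k,\lambda}&&\text{if }\lambda=N-k-\tfrac n2,\\
\LL_{N,\lambda}\circ\z^k&=\z^k\LL_{N-2k,\lambda-2k}&&\text{if }\lambda=k-\tfrac{n+1}2.
\end{align*}
Solutions are determined by their data. Hence $p_N(\lambda)=\x^kp_{N-2k}(\lambda)$ in the
first case, and $p_N(\lambda)=\z^kp_{N-2k}(\lambda-2k)$ in the second.

In the first case, $\W(p_{N-2k})F$ is an extension of $\D_{N-2k}f$ to $\tilde M$ of
degree $k-\frac n2$. Applying $\tilde\Delta_M^k$ to it gives \eqref{F1}. In the second
case, $\tilde\Delta_X^kF$ is an extension of $P_{2k}(g)f$. This gives \eqref{F2}. \qed

\section{Families of arbitrary order}\label{higher}

For $N>n$, the ambient formula is in general no longer independent of choices. Instead,
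we remove poles from $\Sigma_N/b_N$. This requires that the residues extend to covariant
families.

\subsection{A deformation result}

\begin{prop}\label{deform}
Let $R$ be a natural operator of total order $N$ which is covariant at $\lambda_0$.
Suppose that $\mu_0=\lambda_0-N$ satisfies
$$\mu_0+\tfrac n2\notin\Z\quad\text{and}\quad\mu_0\notin\{-n,-n-1,\dots\}.$$
Then there is a polynomial family $R(\lambda)$ of natural operators of total order $N$,
covariant at $\lambda$, with $R(\lambda_0)=R$. If $R$ vanishes on a given $M\subset X$
for all metrics in a conformal class, then so does $R(\lambda)$.
\end{prop}

\begin{proof}
\emph{Step 1: admissible operators.} Fix $\lambda$. Let $F$ be a natural operator with
values in covariant tensors of rank $s$ on $M$. We call it \emph{admissible of weight}
$\omega$ if
$$
F(e^{2\varphi}g)\circ e^{\lambda\varphi}=e^{(\omega+s)\iota^*\varphi}F[d\iota^*\varphi](g),
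$$
where $F[\xi]$ is a polynomial in $\xi\in T^*M$ whose coefficients are natural operators.
Put $\partial_a=\partial/\partial\xi^a$ and $\K_aF=\partial_aF[\xi]|_{\xi=0}$. Composing
two conformal changes shows that $\K F$ is admissible of weight $\omega+1$, with
$(\K_aF)[\xi]=\partial_aF[\xi]$.

Let $\mathrm{II}=\frac12\partial_rh_r|_{r=0}$ and $H=\frac1n\tr\mathrm{II}$, and let
$\Rho^X$ be the Schouten tensor of $g$. Under a conformal change, $\mathrm{II}$ becomes
$e^\varphi(\mathrm{II}+(\partial_r\varphi)h)$. It follows that the tensor
$\Rho=\iota^*\Rho^X+H\,\mathrm{II}-\frac12H^2h$ becomes
$$\Rho-\nabla\xi+\xi\otimes\xi-\tfrac12|\xi|^2h,\qquad\xi=d\iota^*\varphi .$$
Put $\nabla^\Rho_aF=\nabla_aF+\Rho_a{}^b\K_bF$. In its transformation law, the terms with
$\nabla\xi$ cancel. So $\nabla^\Rho F$ is admissible of weight $\omega-1$. Let
$\vartheta=\xi^a\partial_a$. For a scalar $G$ and a $1$-form $V$ of weight $\omega$, we
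obtain
\begin{equation}\label{top}
\begin{split}
(\nabla^\Rho_aG)[\xi]&=\left(\xi_a(\omega+\vartheta)-\tfrac12|\xi|^2\partial_a\right)G[\xi]
+\cdots,\\
(\nabla^{\Rho\,a}V_a)[\xi]&=\left(\xi^a(\omega+n-1+\vartheta)
-\tfrac12|\xi|^2\partial^a\right)V_a[\xi]+\cdots.
\end{split}
\end{equation}
The omitted terms do not raise the degree in $\xi$.

\emph{Step 2: an admissible deformation.} Let $p\in M$. There is a unique infinite jet
$\psi$ of a function on $X$ at $p$ with the following properties. First, $\psi(p)=0$ and
$d\psi|_{T_pM}=0$. Second, for the metric $e^{2\psi}g$, the mean curvature, the Schouten
tensor and all its symmetrized covariant derivatives vanish at $p$. This is a variant of
Graham's conformal normal form \cite{LP}. Indeed, the condition on $H$ fixes
$\partial_r\psi(p)$. The condition on the $i$-th derivative of $\Rho^X$ then fixes the
derivatives of $\psi$ of order $i+2$, as polynomials in the jets of $g$. Define
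$$R^\natural_\lambda(g)f(p)=R(e^{2\psi}g)(e^{\lambda\psi}f)(p).$$
This is a natural operator, polynomial in $\lambda$, and $R^\natural_{\lambda_0}=R$.

If $\iota^*\varphi$ has zero $1$-jet at $p$, then replacing $g$ by $e^{2\varphi}g$
replaces $\psi$ by $\psi-\varphi$. So the transformation law of $R^\natural_\lambda$ at
$p$ involves only the $1$-jet of $\iota^*\varphi$. Thus $R^\natural_\lambda$ is
admissible of weight $\mu=\lambda-N$. Its degree in $\xi$ is at most $N$.

\emph{Step 3: removing the dependence on $\xi$.} On scalar admissible operators of weight
$\mu$, consider
$$
\mathcal C_1=\nabla^{\Rho\,a}\K_a,\qquad
\mathcal C_2=\nabla^{\Rho\,a}\nabla^\Rho_a\K^b\K_b .
$$
They do not raise the degree in $\xi$. Decompose the part of highest degree $q\ge1$ into
components $|\xi|^{2i}H_l(\xi)$, where $H_l$ is harmonic of degree $l$ and $2i+l=q$. On
such a component, $|\xi|^2\Delta_\xi$ acts by $2i(2i+2l+n-2)$. By \eqref{top},
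$\mathcal C_1$ and $\mathcal C_2$ act on it by the scalars
\begin{align*}
c_1(\mu)&=q(\mu+n+q-1)-i(2i+2l+n-2),\\
c_2(\mu)&=2i(2i+2l+n-2)(\mu+i+1)\left(\mu+\tfrac n2+i+l\right).
\end{align*}
For $c_2$ and $i\ge1$, note that the first line of \eqref{top}, with $\omega=\mu+2$, maps
$|\xi|^{2i-2}H_l$ to
$$A\xi_a|\xi|^{2i-2}H_l-\tfrac12|\xi|^{2i}\partial_aH_l,\qquad A=\mu+i+l+1.$$
The second line, with $\omega=\mu+1$, maps this to $(A-l)(A+\frac n2-1)|\xi|^{2i}H_l$.

At least one of $c_1(\mu_0)$ and $c_2(\mu_0)$ is nonzero. If $i=0$, then
$c_1(\mu_0)=l(\mu_0+n+l-1)\ne0$. If $i\ge1$, then $c_2(\mu_0)\ne0$ unless $\mu_0=-i-1$.
In that case $n$ is odd, and $c_1(\mu_0)=(i+l)(n+l-2)\ne0$.

For each $(i,l)$, choose $\sigma\in\{1,2\}$ with $c_\sigma(\mu_0)\ne0$ and form
$$\big(c_\sigma(\mu)-\mathcal C_\sigma\big)/c_\sigma(\mu_0).$$
Applying all these operators with $2i+l=q$ removes the part of degree $q$. We apply them
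to $R^\natural_\lambda$ for $q=N,N-1,\dots,1$, in this order. The result $R(\lambda)$ is
polynomial in $\lambda$ and has degree zero in $\xi$. Hence it is covariant. At
$\lambda_0$ we have $\K R=0$, so each factor fixes $R$. Finally, each of the operations
$\natural$, $\K$ and $\nabla^\Rho$ preserves the property of vanishing on a given
conformal class.
\end{proof}

\subsection{Construction of the families for $N>n$}
The zeros of $b_N$ are simple. They are the numbers
$$\lambda_k=N-\tfrac{n+k}2,\qquad k\text{ odd},\quad 1\le k\le N.$$
Since $N>n$, the set $E_N$ consists of those $\lambda_k$ for which $n$ is odd and
$k\ge n$. At the other zeros, $\mu_0=-\frac{n+k}2$ satisfies the assumptions of
Proposition \ref{deform}. Let $R_k(\lambda)$ be the resulting deformation of
$\Sigma_N(\lambda_k)$, and put
\begin{equation}\label{defD2}
\D_N(\lambda)=\frac{\Sigma_N(\lambda)}{b_N(\lambda)}
-\sum_{\lambda_k\notin E_N}\frac{R_k(\lambda)}{b_N'(\lambda_k)(\lambda-\lambda_k)} .
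\end{equation}
This family is natural and covariant. It has at most simple poles, all in $E_N$.

Let $g_+$ be even and Einstein to infinite order. By \eqref{SigmaL} and Lemma
\ref{prod}(b), the operator $\Sigma_N(\lambda_k)$ vanishes for $r^2g_+$. By covariance,
it vanishes on the whole conformal class. So the sum in \eqref{defD2} vanishes for
$r^2g_+$. This proves Theorem \ref{T2}(iii). The hyperbolic metric is a special case, and
it gives Theorem \ref{T2}(ii).

It remains to exclude curved versions at the points of $E_N$. This will complete the
proof of Theorem \ref{T1} and show that these points are indeed poles.

\section{Obstructions}\label{obs}

Both obstructions appear in the linearization at the flat metric. For $c\in\R^n$, we use
the conformal vector field
$$Z_c=(|x|^2+r^2)\,c\cdot\partial_x-2(c\cdot x)(x\cdot\partial_x+r\partial_r).$$
It is tangent to $\R^n$. It satisfies $\mathfrak L_{Z_c}g_0=2\theta g_0$ with
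$\theta=-2c\cdot x$, where $\mathfrak L$ is the Lie derivative. Both $Z_c$ and $\theta$
vanish at the origin.

\subsection{The case $N=n+\lambda$}
The following result holds for both parities of $n$.

\begin{prop}\label{O1}
Let $\lambda\in\N$, and let $G$ be a natural operator of total order $N=n+\lambda$. For
compactly supported $f$, put $\I(g,f)=\int_MG(g)f\,dvol_h$. Suppose that
$\I(e^{2\varphi}g,e^{\lambda\varphi}f)=\I(g,f)$ always holds. Then the coefficient $C$ of
$\iota^*\partial_r^N$ in the flat limit of $G$ is zero.
\end{prop}

\begin{proof}
We have $\I(g_0,f)=C\int_{\R^n}\partial_r^Nf\,dx$. Let $\dot\I(\gamma,f)$ be the
derivative of $\I(g_0+\varepsilon\gamma,f)$ at $\varepsilon=0$. Let the index $0$ refer
to $r$. We restrict to $g_0$-trace-free tensors $\gamma$ and to functions $f$ of the form
$$
\gamma_{ab}=r^{n-1}K_{ab}+\cdots,\quad\gamma_{0a}=r^nV_a+\cdots,\quad
\gamma_{00}=r^{n+1}U+\cdots,\quad f=r^{\lambda-1}v+\cdots,
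$$
where the dots denote higher powers of $r$.

Integrate by parts along $\R^n$. The coefficient of $\partial_r^if$ in $\dot\I$ is then a
combination of complete contractions of derivatives of $\gamma$ of order $N-i$. For our
$\gamma$, all such contractions of order at most $n$ vanish at $r=0$. Hence
$$
\dot\I(\gamma,f)=\int_{\R^n}\beta(\gamma)v\,dx,\qquad
\beta(\gamma)=a_0U+a_1\dv V+a_2\dv\dv K,
$$
with constants $a_i$.

Put $\gamma'=\mathfrak L_{Z_c}\gamma-2\theta\gamma$. With $y=(r,x)$, this reads
$$
\gamma'_{ij}=Z_c(\gamma_{ij})+\Omega_i{}^k\gamma_{kj}+\Omega_j{}^k\gamma_{ik},\qquad
\Omega_{ik}=2(y_ic_k-c_iy_k).
$$
So $\gamma'$ is again of the above form. Naturality and conformal invariance give
$\dot\I(\gamma',f)+\dot\I(\gamma,Z_cf-\lambda\theta f)=0$. The leading coefficient of
$Z_cf-\lambda\theta f$ is $Z_cv-\theta v$. Thus
$\beta(\gamma')=(Z_c+(n+1)\theta)\beta(\gamma)$. In particular, $\beta(\gamma')(0)=0$.

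We apply this twice. First, let $\gamma=r^{n-1}K$ with $K$ trace-free and linear in $x$.
Then $U'=0$, $V'=2Kc$ and
$$
K'_{ab}=|x|^2\partial_cK_{ab}-2n(c\cdot x)K_{ab}+4x_{(a}(Kc)_{b)}-4c_{(a}(Kx)_{b)}.
$$
We find $\dv\dv K'=(0-4n+4(n+1)-4)\,c\cdot\dv K=0$ and $\dv V'=2c\cdot\dv K$. Therefore
$a_1=0$. Second, let $\gamma_{0a}=r^nV_a$ with constant $V$, and let the other components
be zero. Then $K'=0$ and $U'=4c\cdot V$. Therefore $a_0=0$.

Finally, take the vector field $W=r^{n+2}\partial_r$ and the function
$\varphi=\frac{n+2}{n+1}r^{n+1}$. The tensor $\gamma=\mathfrak L_Wg_0-2\varphi g_0$ is of
the above form, with $K=V=0$. So $\dot\I(\gamma,f)=0$. Invariance now gives
$\I(g_0,Wf-\lambda\varphi f)=0$. But
$$Wf-\lambda\varphi f=-\tfrac{N+1}{n+1}\,r^Nv+O(r^{N+1}).$$
Hence $C=0$.
\end{proof}

Let $n$ be odd, $\lambda\in\N$ and $N=n+\lambda$. A curved version of $D_N(\lambda)$
would satisfy the assumptions of Proposition \ref{O1}, since $\mu=-n$. By \eqref{flat},
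it would have $C\ne0$. So there is none.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
For odd $n$ and $N>n$, we have just excluded $\lambda=N-n$. Let $n$ be even and put
$\lambda_0=N-n\ge1$. Suppose that $\D(\lambda)$ is a polynomial family of curved versions
of $D_N(\lambda)$ with $\D(\lambda_0)=P_n(h)B$, where $B$ is natural of total order $N-n$
and covariant at $\lambda_0$.

Recall that $P_n$ is self-adjoint and kills constants \cite{GZ}. Normalize Branson's
curvature \cite{Br} by $e^{n\varphi}Q_n(e^{2\varphi}h)=Q_n(h)+P_n(h)\varphi$. Integrate
\eqref{cov} over $M$ and differentiate at $\lambda_0$. Since $P_n(h)u$ always has
integral zero, we find that a conformal change adds
$$\int_M\varphi\,P_nBf=\int_M(P_n\varphi)Bf$$
to $\int_M\D'(\lambda_0)f$. Hence $G=\D'(\lambda_0)-Q_nB$ satisfies the assumptions of
Proposition \ref{O1}. However, $\alpha=1-\frac n2$ at $\lambda_0$, and $m\ge\frac n2$. So
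$(\alpha)_m$ has a simple zero there, and $C\ne0$. This is a contradiction.
\end{proof}

\subsection{The case $n+\lambda<N\le n+2\lambda$}

\begin{prop}\label{O2}
Let $n$ be odd and $\lambda_0\in\N$. If $n+\lambda_0<N\le n+2\lambda_0$, then
$D_N(\lambda_0)$ has no curved version.
\end{prop}

\begin{proof}
Put $j=N-n-\lambda_0\ge1$ and $k=n+2j$. Then $k\le N$ and $b_N(\lambda_0)=0$. Suppose
that $D$ is a curved version. We work over the ring $\C[\zeta]/(\zeta^2)$, with
$\lambda=\lambda_0+\zeta$. Over this ring,
$$\Xi=\Sigma_N(\lambda)-b_N(\lambda)D$$
is covariant at $\lambda$ and has flat limit zero. Modulo $\zeta$, it equals
$\Sigma_N(\lambda_0)$. We evaluate $\Xi$ on Poincar\'e-Einstein metrics which are not
even.

\emph{Step 1: an equivariant bidifferential operator.} Let $K$ be a trace-free,
divergence-free symmetric $2$-tensor on $\R^n$. Since $n$ is odd, there is a unique
formal Einstein metric $g_+(K)=r^{-2}(dr^2+h_r)$ with
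$$h_r=|dx|^2+r^nK+O(r^{n+1})$$
\cite[Theorem 4.8]{FG}. Its Taylor coefficients are polynomials in the derivatives of
$K$. By Euclidean invariance and scaling, the part of $h_r$ which is linear in $K$ has
the form $r^nK+\sum_{i\ge1}d_ir^{n+2i}\Delta^iK$. Put
$$\dot\Xi(K,f)=\partial_\varepsilon|_{\varepsilon=0}\,\Xi(r^2g_+(\varepsilon K))f .$$

Let $\kappa$ be a M\"obius map which preserves the upper half-space and fixes the origin,
and let $\Omega=\kappa^*r/r$. The metric $\kappa^*g_+(\varepsilon K)$ is Einstein.
Bringing it into normal form relative to $|dx|^2$ changes the coordinates by
$O(\varepsilon r^{n+2})$. By uniqueness, the result is $g_+(\varepsilon K')$, where $K'$
is the restriction of $\Omega^{n-2}\kappa^*K$ to $\R^n$. This change of coordinates does
not affect $\dot\Xi$, because $\Xi$ has flat limit zero. Covariance therefore gives
$$
\dot\Xi(K',\Omega^{-\lambda}\kappa^*f)=\Omega^{N-\lambda}\kappa^*\dot\Xi(K,f).
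$$

Every flat operator $D_i(\lambda)$ has an invertible coefficient of $\partial_r^i$, by
\eqref{flat}. Hence, for each function $u$ on $\R^n$, there is a unique formal series
$f(u)$ with $D_{N-k}(\lambda)f(u)=u$ and $D_i(\lambda)f(u)=0$ for $i\ne N-k$. The map
$u\mapsto f(u)$ is equivariant, where $u$ has the weight $w=\lambda-N+k=j+\zeta$. Thus
$$B(K,u)=\dot\Xi(K,f(u))$$
is an equivariant bidifferential operator with constant coefficients. Each of its terms
contains $N-n-(N-k)=2j$ derivatives. We extend it complex-linearly in $K$.

\emph{Step 2: $B$ vanishes modulo $\zeta$.} It suffices to study $B(K,u)(0)$ for
homogeneous polynomials $K$ and $u$ whose degrees add up to $2j$. The field $Z_c$ raises
degrees by one. It acts on $u$ by
$$Z_cu=|x|^2\partial_cu-2(c\cdot x)(x\cdot\partial_x-w)u,$$
and equivariance gives $B(Z_cK,u)(0)+B(K,Z_cu)(0)=0$.

Suppose that $B\ne0$. Let $p$ be the largest degree of a tensor $K$ with
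$B(K,\cdot)(0)\ne0$. For $K$ of degree $p$, the functional $B(K,\cdot)(0)$ on polynomials
of degree $q=2j-p$ kills the images of all $Z_c$. Write $Z_a$ for the fields given by the
standard basis. For a harmonic polynomial $H$ of degree $l$ and $2i+l=q$, we have
\begin{align*}
\textstyle\sum_aZ_a(|x|^{2i}\partial_aH)&=2l(w+1-i-l)\,|x|^{2i}H,\\
\textstyle\sum_aZ_a(x_a|x|^{2i-2}H)&=(n+2w-2i-l)\,|x|^{2i}H\qquad(i\ge1).
\end{align*}
There are three cases.
\begin{itemize}
\item Let $i,l\ge1$. If the first factor is not a unit, then the second equals
$n+l-2\ne0$ modulo $\zeta$. So the functional kills $|x|^{2i}H$.
\item Let $l=0$. Then $B(K,|x|^q)(0)$ is a combination of complete contractions of
derivatives of $K$. These vanish, as $K$ is trace-free and divergence-free.
\item Let $i=0$ and $l\ge1$. The first factor is a unit unless $l=j+1$. In that case it
equals $2(j+1)\zeta$.
\end{itemize}
It follows that $p=j-1$, and that $B(K,\cdot)(0)\equiv0$ modulo $\zeta$ for all $K$ of
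degree at least $j-1$. Now apply the same argument over $\C$ to the reduction of $B$
modulo $\zeta$. If this reduction were nonzero, its largest degree would again be $j-1$.
We have just excluded this.

\emph{Step 3: $B$ does not vanish modulo $\zeta$.} By \eqref{SigmaL}, on the metrics
$g_+(\varepsilon K)$ we have
$$\Sigma_N(\lambda_0)=\iota^*L_k(j)L_{N-k}(\lambda_0).$$
By \eqref{sl2}, $\iota^*L_k(j)=\mathbf P_\varepsilon\iota^*$ for an operator
$\mathbf P_\varepsilon$ on $\R^n$. Since $b_k(j)=0$, we have $\mathbf P_0=0$. With a dot
for $\partial_\varepsilon|_{\varepsilon=0}$, Lemma \ref{prod} gives
$$B(K,u)\equiv b_{N-k}(\lambda_0)\,\dot{\mathbf P}u\pmod\zeta .$$
The linear factors of $b_{N-k}(\lambda_0)$ are $2j+n+k'$ with $k'\ge1$. So this number is
nonzero.

Choose null vectors $\xi,\eta\in\C^n$ with $\xi\cdot\eta=1$. Put
$$K=e^{\xi\cdot x}\,\xi\otimes\xi,\qquad u=e^{\eta\cdot x}.$$
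The tensor $K$ is trace-free, divergence-free and harmonic. By \eqref{L}, the shift
operators have the linearization $\dot L=r^{n+1}K^{ab}\partial_a\partial_b$. Extend $u$
independently of $r$. Then all flat shift operators kill $u$. So only the linearization
of the rightmost factor of $L_k(j)$ contributes, and
$$
\dot{\mathbf P}u=b_{k-1}(j-1)\,D_{k-1}(j-1)\left(r^{n+1}e^{(\xi+\eta)\cdot x}\right).
$$
The linear factors of $b_{k-1}(j-1)$ are $k'-k$ with $k'\le k-2$, so they are nonzero.
The coefficient of $\Delta^{j-1}\partial_r^{n+1}$ in $D_{k-1}(j-1)$ is nonzero by
\eqref{flat}. Finally, $(\xi+\eta)\cdot(\xi+\eta)=2$. Hence $\dot{\mathbf P}u\ne0$, which
contradicts Step 2.
\end{proof}

Propositions \ref{O1} and \ref{O2} cover all points of $E_N$. This completes the proofs
of Theorems \ref{T1} and \ref{T2}.

\section{Examples and epilogue}

For $N=2$, the interpolation in Section \ref{amb} gives
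$$p_2(\lambda)=q_2(\lambda)=(2\lambda+n-1)\x-(2\lambda+n-2)\z .$$
So $\D_2(g;\lambda)$ is induced by
$(2\lambda+n-1)\tilde\Delta_MY_0-(2\lambda+n-2)Y_0\tilde\Delta_X$. It equals
$P_2(h)\iota^*$ at $\lambda=1-\frac n2$, and $\iota^*P_2(g)$ at $\lambda=\frac{1-n}2$.
Compare the second-order family in \cite{J1}.

For hypersurfaces of $4$-manifolds, the first exceptional sets are
$$E_4=\{1\},\quad E_5=\{1,2\},\quad E_6=\{2,3\},\quad E_7=\{2,3,4\}.$$
In general, for odd $n$, a positive integer $\lambda$ is the weight $k-\frac{n+1}2$ of a
supercritical power $\Delta^k$ on $X$. This power has no curved version \cite{GH}. By
Theorem \ref{T1}, the hypersurface operators missing at this weight are exactly those of
the orders $n+\lambda,\dots,2k-1$. From order $2k$ on, they exist again.

The proof of Proposition \ref{O2} uses only metrics which are conformal to
compactifications of formal Poincar\'e-Einstein metrics. In the range
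$n+\lambda<N\le n+2\lambda$, curved versions therefore fail to exist even on this class.
In this sense, the evenness assumption in \eqref{JO} is necessary.

Theorem \ref{T3} shows that the full set of factorization identities cannot hold beyond
order $n$. We have not determined which of the individual identities can still be imposed
there.

\end{document}
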